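# Cusick's inequality for the block 11 and for all but finitely many binary blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $|n|_w$ be the number of occurrences of the word $w$ in the binary expansion of $n$. We prove that, for every $t\ge0$, the set of $n$ with $|n+t|_{11}\ge|n|_{11}$ has density greater than $1/2$. This answers a question of Sobolewski and Spiegelhofer. By a different method we prove the same inequality, again for every $t$, for all sufficiently long words $w$.

## 1. Introduction

For a binary word $w$ and an integer $t\ge0$, put
$$\Delta^w_t(n)=|n+t|_w-|n|_w .$$
Occurrences may overlap, and both expansions are padded with leading zeros to the same large length. We write $\mathbb P$ for natural density in $n$. We say that $w$ satisfies *Cusick's inequality* if
$$\mathbb P(\Delta_t^w\ge0)>\tfrac12\qquad\text{for all }t\ge0 .$$

**Previous results.** Cusick conjectured this for $w=1$, that is, for the sum of digits. Drmota, Kauers and Spiegelhofer [3] proved his inequality for almost all $t$. Spiegelhofer and Wallner [9] proved it whenever the number $N$ of runs of ones in $t$ is large. Cheng [1] proved the full conjecture in 2026, building on Tarłowski's stopped random walks [10]. Proofs of the related Tu–Deng conjecture followed [2, 5]. The analogue for the sum of digits fails in every base $b\ge3$ [11].

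Less is known for longer words. For $w=11$, the count underlying the Golay–Rudin–Shapiro sequence, Sobolewski and Spiegelhofer [8] proved a local limit theorem. It gives
$$\mathbb P(\Delta^{11}_t\ge0)\ge\tfrac12-O(N^{-1/2}\log^5N).$$
They asked whether $11$ satisfies Cusick's inequality, and checked it for $t<2^{20}$. Sobolewski [7] extended the local limit theorem to all words. These theorems do not determine the sign of $\mathbb P(\Delta^w_t\ge0)-\frac12$, even for large $N$.

**New results.**

**Theorem 1.** *For every $t\ge0$ we have $\mathbb P(\Delta_t^{11}\ge0)>\frac12$.*

**Theorem 2.** *For every $\eta>0$ there is $\ell_0$ such that, for all words $w$ of length at least $\ell_0$ and all $t\ge0$,*
$$\bigl|\mathbb P(\Delta^w_t>0)-\mathbb P(\Delta^w_t<0)\bigr|<\eta\,\mathbb P(\Delta^w_t=0).$$
*In particular, taking $\eta=1$, all but finitely many binary words satisfy Cusick's inequality, and also $\mathbb P(\Delta_t^w\le0)>\frac12$ for all $t$.*

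By the local limit theorems, the constant $\frac12$ is best possible. We do not compute $\ell_0$, and we do not treat the remaining short words. Neither proof uses a computer.

The proof of Theorem 1 (Sections 3–6) starts from a generating-function form of Cheng's median formula. For the sum of digits, the terms of that formula are nonnegative because the underlying language is closed under deleting letters. The walk that describes $11$ lacks this property. We compensate in two ways: we prove positivity only after a smoothing, and we deform the generating function along long runs of ones without changing the distribution it represents.

The proof of Theorem 2 (Section 7) uses a compound Poisson expansion that is uniform in $t$. We show that its jump measure is asymptotically symmetric.

## 2. Carries

Assume $t\ge1$. Let $n$ be a uniformly random 2-adic integer and let $m=n+t$. Digits and carries satisfy
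$$n_i+t_i+c_i=m_i+2c_{i+1},\qquad c_0=0 .$$
Let $\mathcal F_j$ be generated by the digits of $n$ below position $j$. Given $\mathcal F_j$, each of the sequences $(n_i)_{i\ge j}$ and $(m_i)_{i\ge j}$ consists of independent fair bits.

Call position $i$ *active* if $m_i\ne n_i$, or equivalently $c_i\ne t_i$. Then
$$c_{i+1}=n_i\ \text{ if $i$ is active},\qquad c_{i+1}=c_i\ \text{ otherwise.}\tag{2.1}$$
Outside residue classes of total measure $O_{w,t}(2^{-j})$, the value of $\Delta_t^w$ is determined by $n\bmod 2^j$. So the densities above exist and equal the corresponding probabilities.

## 3. A formula for the bias

In Sections 3–6, all functions are holomorphic in $|X|,|Y|<3/4$. Put
$$u=XY,\quad \sigma=X+Y,\quad \varepsilon=1-\sigma,\quad L=\frac{1+\sigma}2,\quad H=1+2X .$$
For fixed $u\in(0,\frac14]$, the substitution $Y=u/X$ turns a function $f$ into a Laurent series in $X$. Let $\mathrm{CT}_uf$ be its constant term. We use two orders:

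- $f\ge0$ means that all Laurent coefficients of $f$ are nonnegative, for every $u\in(0,\frac14]$.
- $f\succeq0$ means that $Hf\ge0$.

The first relation implies the second. Both are preserved by sums and by multiplication by functions $g\ge0$. Multiplying out gives, for constants $a,b,c$,
$$a-bX+cX^2\succeq0\qquad\text{if } 0\le b\le2a\ \text{ and }\ 2b\le c.\tag{3.1}$$

Call $Z$ *normalized* if $Z=1-\varepsilon G$ with $G$ holomorphic. The derivation $\delta=(1-X)\partial_X-Y\partial_Y$ satisfies $\delta\varepsilon=-\varepsilon$. For normalized $Z$ we define
$$R(Z)=X\,\delta Z/\varepsilon=X(G-\delta G).$$
The next lemma recasts Cheng's exact median formula and marked-deletion count [1].

**Lemma 3.** *If $Z$ is normalized and $Z(\frac x2,\frac1{2x})=\sum_k p_kx^k$, then*
$$\sum_{k\ge0}p_k=\frac12+\frac12Z(0,0)+\frac12\int_0^{1/4}\mathrm{CT}_uR(Z)\,\frac{du}u .$$

*Proof.* Write $G=\sum a_{ij}X^iY^j$ and $g_k=\sum_{i-j=k}a_{ij}2^{-i-j}$. Then $p_k=1_{k=0}-g_k+\frac12(g_{k-1}+g_{k+1})$, so
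$$\sum_{k\ge0}p_k=1+\frac{g_{-1}-g_0}2=1-\frac{a_{00}}2+\frac12\sum_{j\ge1}4^{-j}(2a_{j-1,j}-a_{jj}).$$
Now $Z(0,0)=1-a_{00}$, and the coefficient of $X^jY^j$ in $X(G-\delta G)$ is $j(2a_{j-1,j}-a_{jj})$. ∎

For a function $s$ of $u$, write $\dot s=u\,ds/du$. Then $X\delta s=(1-2X)\dot s$. The operator $R$ obeys the product rule, and
$$R(1-s\varepsilon)=sX+\dot s\,(2X-1).\tag{3.2}$$
If the $Z_j$ are normalized and $\sum s_j(u)=1$, then
$$R\Bigl(\sum s_jZ_j\Bigr)=\sum s_jR(Z_j)+\frac{1-2X}\varepsilon\sum\dot s_jZ_j.\tag{3.3}$$

Put $\rho(Z)=R(Z)-Z$. Suppose that $P=U+V$, where $U=XP^+$, $V=YP^-$ and $P^\pm$ are normalized. Define
$$\Sigma=X(P^+-P)/\varepsilon,\qquad \alpha=X\rho(P^+)+\Sigma,\qquad\beta=Y\rho(P^-).$$
We have $\delta P=X\delta P^++Y\delta P^-+P^+-P$. Applying this also with $\sigma P^+$ in place of $P^+$, or $\sigma P^-$ in place of $P^-$, gives
$$\begin{aligned}\rho(P)&=\alpha+\beta,\\ \rho(\sigma U+V)&=\sigma\alpha+\beta+X(U-V),\\ \rho(U+\sigma V)&=\alpha+\sigma\beta+2XV.\end{aligned}\tag{3.4}$$

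## 4. Generating functions for the block 11

### 4.1 The walk

Put $d_i=m_i-n_i$ and $e_i=m_i+n_i-1$, with $m_i=n_i=0$ for $i<0$. Expanding $m_im_{i+1}-n_in_{i+1}$ gives
$$\Delta:=\Delta_t^{11}=\sum_id_i+\frac12\sum_{i\ge-1}e_i(d_{i-1}+d_{i+1}).$$

By (2.1), the active positions form a walk that starts at the lowest 1 of $t$. At each active position, the *step* $d_i$ is a fair sign. After a step $+1$ the walk moves to the next 1 of $t$, and ends if there is none. After a step $-1$ it moves to the next 0.

We have $e_{-1}=-1$, and $e_i=0$ at active positions. Given the walk, the remaining $e_i$ with $i\ge0$ are independent fair signs. Hence, with $X=x/2$ and $Y=1/(2x)$, the expectation $\mathbb E x^\Delta$ is a sum over walks of products of the following factors.

- A step $+1$ gives $X$, and a step $-1$ gives $Y$.
- A gap of one inactive position gives $\sigma$ if the two adjacent steps are equal, and $1$ otherwise.
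- A longer gap between two steps gives $L$.
- The two ends together give $L$ if $t$ is even, and $(1+x^{-d_0})/2$ if $t$ is odd.

To each position, from the lowest 1 of $t$ upwards, we now attach a function $P=XP^++YP^-$. On the curve $u=\frac14$ it will be the sum over the walks starting at that position, split according to the first step, without the end factor. Off this curve we are free to choose it conveniently.

### 4.2 The recursion

Split the digits of $t$ strictly above its lowest 1 into maximal runs, read upwards. The last run consists of infinitely many zeros. To the leading 1 of $t$ and to all higher positions we attach
$$\phi=\frac X{1-Y}=X\cdot1+Y\phi .$$

Consider a finite run of length $k$. Put $(A,\bar A)=(X,Y)$ for a run of ones and $(A,\bar A)=(Y,X)$ for a run of zeros. For $0\le i\le k$, let $P_i$ be the function attached to the position $i$ places below the last position of the run. Let $F=S+O$ be the function attached to the first position of the next run. Here $S$ is the summand with first step $\bar A$, and $O$ is the summand with first step $A$.

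Put $\lambda=2^{k-5}$ if the run consists of $k\ge5$ ones, and $\lambda=0$ otherwise. Let
$$h=(4u)^\lambda,\qquad s_2=\frac h2,\qquad s_i=\frac12-2^{2-i}(1-h)\quad(3\le i\le k-2),$$
and let $s_i=\frac12$ for all other $i\ge3$. Define
$$B_1=F-h\varepsilon S,\qquad B_i=(1-s_i\varepsilon)F\quad(2\le i\le k),$$
$$P_i=AP_{i-1}+\bar AB_i\quad(1\le i\le k).\tag{4.1}$$

All $P_i$ and $B_i$ are normalized and $\ge0$. At $u=\frac14$ we have $B_1=\sigma S+O$ and $B_i=LF$ for $i\ge2$, as §4.1 requires. For every $u$, the sequence $s_i$ is nondecreasing with values in $[0,\frac12]$, and $B_i=LF$ whenever $i\ge\max(2,k-1)$.

For $1\le i\le k$ put
$$D_i=\frac{P_{i-1}-P_i}\varepsilon,\qquad J_i=\frac{B_i-P_i}\varepsilon,\qquad T_i=\frac{B_i-P_{i-1}}\varepsilon .$$
Then (4.1) gives
$$P_i=AD_i+\bar AJ_i,\qquad J_i=B_i+AT_i.\tag{4.2}$$

**Conventions.** The letters $B,D,J$ without a subscript mean $B_k,D_k,J_k$. For the infinite run they mean $1,\ 0,\ 1/(1-Y)$. A prime refers to the next run, and two primes to the run after that. Thus
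$$P_0=\bar AF+AB'=\bar AD'+AJ',\qquad F-P_0=\varepsilon D'.\tag{4.3}$$
If $2\le k'<\infty$, then $S=\bar AP'_{k'-2}$. Moreover,
$$O=\begin{cases}AF'&(k'=1),\\ AB_1'&(k'=2),\\ AB'&(3\le k'\le\infty).\end{cases}\tag{4.4}$$

**Lemma 4.** *For every finite run the following hold.*

(a) *$D_1=h\bar AS+AJ'\ge h\bar AS$, and $D_i\ge h\bar AA^{i-2}(A-\frac12)S$ for $i\ge2$.*

(b) *$J_1=F+AD'-h(1-\bar A)S\ge\frac12O$. For $i\ge2$ we have $T_i\ge0$, and hence $J_i\ge B_i$.*

*Proof.* We use downward induction on the runs, so we may assume $J'\ge0$.

The formula for $D_1$ follows from (4.3) and $P_0-P_1=\varepsilon P_0+\bar A(P_0-B_1)$. For $i\ge2$,
$$D_i=AD_{i-1}+\bar A\,\frac{B_{i-1}-B_i}\varepsilon .$$
The last fraction equals $\frac h2(O-S)$ if $i=2$, and $(s_i-s_{i-1})F\ge0$ if $i\ge3$. This proves (a).

Next we claim that
$$AD'\ge-\tfrac12F\qquad\text{and}\qquad AD'\ge-\bar AS-\tfrac12O.\tag{4.5}$$
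If $k'\in\{1,\infty\}$, then $D'\ge0$. Otherwise, (a) for the next run gives $AD'\ge-\frac12E$, where $E=h'A^2\bar A^{k'-2}S'$. The first bound follows from $F\ge\bar A^{k'-2}AB_1'\ge E$. For the second there are three cases.

- If $k'=2$, then $O=AB_1'\ge E$.
- If $k'=3$, then $O\ge\frac12AS'\ge uAS'=E$.
- If $k'\ge4$, then $\bar AS\ge\bar A^{k'-2}AB_2'\ge\frac12E$.

The formula for $J_1$ follows from $J_1=-hS+D'+D_1$ and (4.3). Now (4.5) yields
$$J_1=h(O+\bar AS+AD')+(1-h)(F+AD')\ge\tfrac12O,$$
$$T_2=(1-\tfrac h2)F+AD'+h\bar AS\ge0 .$$
For $i\ge3$ we get inductively $T_i=J_{i-1}-(s_i-s_{i-1})F\ge B_{i-1}-\frac12F\ge0$. ∎

## 5. The main induction

The symbols $U,V,\alpha,\beta$ of Section 3 now refer to the decomposition $P=XP^++YP^-$ at a given position. We write $\alpha_i,\beta_i$ for their values at $P_i$.

**Proposition 5.**

(i) *At every position followed by a digit 0, we have $\alpha\succeq0$ and $\beta\succeq0$. For a finite run of zeros, $\alpha_i\succeq XJ_i$ when $i\ge2$.*

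(ii) *For a run of ones, $\rho(P_k)$, $\rho(P_{k-1})$ and $\rho(XP_{k-1}+\sigma YB_k)$ are all $\succeq0$.*

(iii) *For a run of ones, write $P_{k-1}=U+V$ and $\Omega=\rho(\sigma U+V)+V+XU$. Then*
$$\Omega+YM\succeq0\qquad\text{for both } M=D_k\text{ and }M=U .$$

*Proof.* We again use downward induction on the runs. For the infinite run, $R(\phi)=\phi/(1-Y)$. Hence $\alpha=Y\phi\ge0$ and $\beta=Y^2\phi/(1-Y)\ge0$.

**Proof of (i) for a finite run of zeros.** Part (ii) for the next run gives $\rho(P_0)\succeq0$ and $\rho(F)\succeq0$. By Lemma 4(b), and (iii) for the next run,
$$\alpha_1=X\bigl(\rho(\sigma S+O)+O+XS+YD'\bigr)\succeq0 .$$
For $i\ge2$ we have $\rho(B_i)=L\rho(F)+\frac12XF\succeq0$, so $\alpha_i\succeq XJ_i\ge0$. Finally, $\beta_i=Y\rho(P_{i-1})\succeq0$ by induction on $i$.

**Proof of (ii).** Put $Q=\sigma S+O$. By (i), $\rho(P_0)\succeq0$. Also $\rho(F)\succeq0$ and $\rho(Q)\succeq0$. This follows from (i) and (3.4) if $k'\ge2$, and from (ii) for the following run of ones if $k'=1$.

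Since $B_1=hQ+(1-h)F$, rules (3.2) and (3.3) give $\rho(B_j)\succeq G_j$, where
$$G_1=\lambda h(2X-1)S,\qquad G_j=\bigl(s_jX+\dot s_j(2X-1)\bigr)F\quad(j\ge2).$$
In particular, if $k\le2$, then
$$\alpha_1\succeq XD_1\ge uS,\qquad\beta_1\succeq0.\tag{5.1}$$

Now let $i\in\{k-1,k\}$ with $i\ge2$. Then $YG_i=\frac u2F$, so $\beta_i\succeq\frac u2F$. We claim that
$$\alpha_i+\tfrac u2F\succeq0.\tag{5.2}$$
Iterate $\rho(P_j)=X\rho(P_{j-1})+Y\rho(B_j)+XD_j$ and apply Lemma 4(a). This gives
$$\alpha_i+\tfrac u2F\succeq Y\sum_{j=1}^iX^{i-j}G_j+hYX^{i-1}\Bigl(iX-\frac{i-1}2\Bigr)S.\tag{5.3}$$
If $i=2$, then $\lambda=0$ and the right side is $\ge0$. For $i\ge3$ we show that
$$\sum_{j=1}^iX^{i-j}G_j\ge hX^{i-2}\Bigl(\frac{\lambda+1}2+\frac X2+2\lambda X^2\Bigr)S.\tag{5.4}$$

Since $s_2=s_3=h/2$, the terms $s_2XF$ and $s_3XF$ supply the part of (5.4) that does not involve $\lambda$. If $\lambda>0$, then $G_1$ and the terms containing $\dot s_j$ telescope to
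$$\lambda h\Bigl[(2X^i-X^{i-1})S+\bigl(X^{i-1}+\tfrac12X^{i-2}-2^{4-k}X^{i-k+2}\bigr)F\Bigr].$$
This is at least $\lambda h(2X^i+\frac12X^{i-2})S-\frac h2X^{i-k+2}F$. The negative term is absorbed by the summand $j=k-1$, which is $\frac12X^{i-k+2}F$. This proves (5.4).

The right side of (5.3) is therefore at least
$$hYX^{i-2}\Bigl(\frac{\lambda+1}2-\frac{i-2}2X+(2\lambda+i)X^2\Bigr)S .$$
This is $\succeq0$ by (3.1), because $k\le2\lambda+4$. So (5.2) holds.

Part (ii) now follows from (3.4), (5.1) and (5.2). For its third assertion with $k\ge2$, note that $2XV=2uLF\ge uF$ at $P_k$.

**Proof of (iii).** By (3.4), with $\alpha,\beta$ taken at $P_{k-1}$,
$$\Omega=\sigma\alpha+\beta+2XU+(1-X)V.$$
For $k\ge2$, Lemma 4(a) shows that it suffices to prove $\Omega\succeq\frac h2X^{k-2}Y^2S$.

*Case $k\ge3$.* Here $V=YLF$, $\beta\succeq\frac u2F$ and $\alpha\succeq-\frac u2F$. Hence
$$\Omega\succeq Y(L-X\sigma)F+2XU\ge Y\bigl(\tfrac14+\tfrac12X-X^2\bigr)F+2XU .$$
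If $k=3$, then $U\ge X^2P_0\ge X^2YF$. So (3.1) gives $\Omega\succeq\frac14YF\ge\frac u2YS$, as required.

If $k\ge4$, then $U\ge\sum_{j=2}^{k-2}X^{k-1-j}YB_j$, where $B_j=(1-s_j+s_jX+s_jY)F$. Keep only the term $(1-s_{k-2})F$ of $B_{k-2}$ and the term $s_2YF$ of $B_2$. This gives $2XU\ge X^2YF+hX^{k-2}Y^2F$, which suffices.

*Case $k=2$.* Here $U=XP_0\ge uF$ and $V=Y(\sigma S+O)$. By (5.1) and (3.1),
$$\Omega\succeq Y\sigma S+Y(1-X+2X^2)O\succeq Y^2S .$$

*Case $k=1$, $k'\ge2$.* Here $M\ge0$, so it suffices to show $\sigma\alpha\succeq XV$. If $k'=\infty$, then $\alpha=V$. Otherwise $\alpha\succeq XJ'$ by (i), and $\sigma J'=J'-B'+P_0\ge V$ by Lemma 4(b).

*Case $k=k'=1$.* Here $\alpha,\beta\succeq0$ by (i), and
$$U=X(\sigma S'+O'),\qquad V=YF=uF'+Y^2B''.$$
For both choices of $M$ we have $YM\ge\frac u2O'$. For $M=D_1$ this uses $D_1\ge XJ'$ and Lemma 4(b). Since $2X^2\sigma\ge uX$,
$$\Omega+YM\succeq uF'+\bigl(\tfrac u2-uX+2X^2\bigr)O'+(1-X)Y^2B''.$$
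By (3.1), it remains to prove
$$\Theta:=uF'+\tfrac32X^2O'+(Y^2-uY)B''\succeq0 .$$

- If $k''\ge3$, then $F'\ge O'=YB''$, so $\Theta\ge0$.
- If $k''=2$, then $B''=LF''$ and $F'=P_1''\ge uF''$. Since $(Y^2-uY)L\ge-u^2/2$, again $\Theta\ge0$.
- If $k''=1$, then $B''=\sigma S''+O''$ and $F'\ge O'=Y(S''+O'')$. The terms containing $O''$ add up to something $\ge0$. The multiplier of $S''$ is at least
$$uY+\tfrac32uX+(1-X)(Y^3+uY)\ge(Y^3+uY)(1-X+2X^2)\succeq0,$$
where we used $2X^2(Y^3+uY)=2u^2(Y+X)$. ∎

## 6. Proof of Theorem 1

The case $t=0$ is trivial. For $t=1$ we have $\Delta\ge0$ unless $n\equiv3\pmod4$. Let $t\ge2$, and let $P=XP^++YP^-$ be attached to the lowest 1 of $t$. Put
$$\kappa=\frac2{3+4u},\qquad K=1-\kappa\varepsilon=\frac{H\,(1+2Y)}{3+4u}.$$
By (3.2), $R(K)=2u\kappa^2+\kappa(1-4u\kappa)X\ge0$. Hence
$$\rho(Z)\succeq0,\ \ Z\ge0\quad\Longrightarrow\quad R(KZ)\ge KZ.\tag{6.1}$$

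If $Z$ is attached to a position, then $\mathrm{CT}_{1/4}Z>0$. Indeed, the walk can use steps $+1$ and nonnegative gap contributions until it is at or above the leading 1 of $t$. A suitable number of steps $-1$ and a final step $+1$ then give total zero. By continuity, $\mathrm{CT}_u(KZ)>0$ for $u$ near $\frac14$.

We shall construct a normalized $\Gamma\ge0$ that equals $\mathbb Ex^\Delta$ on $u=\frac14$ and satisfies
$$R(\Gamma)\ge\frac{1-4u}8KZ$$
for some such $Z$. Since $\Gamma(0,0)=\lim_{u\to0}\mathrm{CT}_u\Gamma\ge0$, Lemma 3 then proves the theorem.

**Even $t$.** Take $\Gamma=KP$. Proposition 5 and (6.1) give $R(\Gamma)\ge KP$.

**Odd $t$.** Use the notation of §4.2 for the first run, so that $P=P_k$. Take
$$\Gamma=\frac14P^++\frac12P+uP^-+\frac{1-4u}4KF .$$
By §4.1, this equals $\mathbb Ex^\Delta$ on $u=\frac14$. By (3.3) and (3.4),
$$R(\Gamma)=\Xi+\frac{1-4u}4R(KF)-u(2X-1)\bigl(\kappa-\tfrac12\bigr)F,$$
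where
$$\Xi=\frac H4R(P^+)+\frac{HY}2R(P^-)+\frac\Sigma2+u(2X-1)W,\qquad W=\frac{LF-P^-}\varepsilon .$$
We have $\kappa-\frac12=\frac{1-4u}4\kappa$ and $2u\kappa X\le\frac12K$. So (6.1) gives $R(\Gamma)\ge\Xi+\frac{1-4u}8KF$. It remains to show that $\Xi\ge0$.

Proposition 5 and its proof give $HR(P^\pm)\ge HP^\pm$, with one exception: $P^+=B_1$ when the first run is a single zero. In that case, (iii) with $M=U$ gives $HR(P^+)\ge0$. There are five cases, according to the first run.

*Ones, $k\ge2$.* Here $W=0$, $P^+\ge X^{k-1}YF$ and $\Sigma=XD_k\ge-\frac12X^{k-1}YS$. Hence $\Xi\ge\frac14P^++\frac12\Sigma\ge0$.

*Ones, $k=1$.* Here $W=\frac12(S-O)$, $\Sigma\ge uS$ and $P^+\ge XB'$. Hence $\Xi\ge\frac X4(HB'-O)$. We check that $O\le HB'$ using (4.4).

- For $k'=1$, we have $XF'\le H(\sigma S'+O')$.
- For $k'=2$, we have $X(\sigma S'+O')\le2XLF'$.
- For $k'\ge3$, we have $O=XB'$.

*Zeros, $k\ge3$.* Here $W=T_k=J_{k-1}\ge0$ and $\Sigma=XJ_k\ge uW$. Proposition 5(i) gives $HR(P^-)\ge XW$. Hence $\Xi\ge\frac u2W+\frac u2W-uW=0$.

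*Zeros, $k=2$.* Here $W=T_2\ge0$. By (4.2), $\Sigma=U+uW$ and $\Sigma+YD_2=U+V$. Hence
$$\Xi\ge\tfrac12V+\tfrac12\Sigma-uW=\tfrac12(U+YD_2).$$
This is $\ge0$, because $U=XLF\ge\frac u2F$ and $YD_2\ge-\frac u2S$.

*Zeros, $k=1$.* Here $P^-=P_0$, $W=D'-\frac12F$ and $\Sigma=XJ_1\ge uD'$. By (4.3),
$$\tfrac12HYP_0=\tfrac12YP_0+uP_0\ge\tfrac u2D'+uXF.$$
Hence $\Xi\ge u(2XD'+\frac12F)$. If $k'=1$, then $D'\ge0$. Otherwise $2XD'\ge-h'X^{k'-1}YS'$ by Lemma 4(a), while
$$F\ge X^{k'-2}(XP_0'+YB_1')\ge(1+h')X^{k'-1}YS'.$$

So $\Xi\ge0$ in all cases, and Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

Only the notation of Section 2 is kept. Let $\ell$ be the length of $w$, let $p\le\ell$ be its least period, and write $\Delta=\Delta^w_t$. It suffices to consider a sequence of pairs $(w,t)$ along which $\ell\to\infty$ and $p$ is either constant or tends to infinity. All $o(\cdot)$ terms refer to this sequence.

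Overlapping occurrences of a long word form clumps, as in the classical compound Poisson approximation of word counts [6]. We need a version for the pair $(n,m)$ that stays accurate however large $t$ is.

### 7.1 Segments

The *window* at $i$ is $[i,i+\ell)$. Call it *flat* if $t$ is constant on it. Put
$$\xi_i=1\{w\text{ occurs in $m$ at }i\}-1\{w\text{ occurs in $n$ at }i\}.$$
Then $\Delta=\sum_{i\ge0}\xi_i$ and $\mathbb E\xi_i=0$.

Let $x_0=0$, and let $x_{b+1}$ be the least $x\ge x_b+\ell$ with $t_x\ne t_{x-1}$, or $\infty$ if there is none. This gives segments $I_b=[x_b,x_{b+1})$ for $0\le b<M$. Put
$$Z_b=\sum_{i\in I_b}\xi_i,\qquad q=\ell2^{-\ell},\qquad\Lambda=Mq,\qquad\nu_k=\sum_b\mathbb P(Z_b=k)\quad(k\ne0).$$

For a flat window, $\xi_i\ne0$ forces $i$ to be active. By (2.1), the probability of being active halves at each position along a run of $t$. So the flat windows in one run contribute at most $4\cdot2^{-\ell}$ to $\sum_i\mathbb P(\xi_i\neq0)$. The same holds given $\mathcal F_j$, if we sum over $i\ge j$. All but $2\ell$ of the windows starting in $I_b$ lie in a single run. Therefore
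$$\sum_{i\in I_b,\ i\ge j}\mathbb P(\xi_i\ne0\mid\mathcal F_j)\le8q.\tag{7.1}$$
If $M=1$, this already proves the theorem. Assume $M\ge2$.

Given $\mathcal F_{i+\ell}$, an occurrence at $i+s$ in a specified one of $n,m$ has probability at most $2^{-s}$, for $0<s\le\ell$. After an occurrence at $i$, the conditional probability of a later overlapping occurrence in the same number is thus at most
$$\omega=\tfrac12\ \ (p=1),\qquad\omega=\tfrac14\ \ (p=2),\qquad\omega=2^{1-p}\ \ (p\ge3).$$
For $p\le2$ we used that any such occurrence forces one at $i+p$. Revealing the digits in order and using (7.1), we get
$$\mathbb P(|Z_b|\ge k\mid\mathcal F_{x_b})\le16q\,(\omega+8q)^{k-1}\qquad(k\ge1).\tag{7.2}$$
In particular, $\nu_k=O(\Lambda(2/3)^{|k|})$. Summing over pairs of indices on opposite sides of $x_b$ also gives
$$\mathbb P(Z_{b-1}Z_b\ne0)\le\sum_{s\ge1}4s\,2^{-\ell-s}+64q^2=o(q).\tag{7.3}$$

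### 7.2 The characteristic function

**Lemma 6.** *In the strip $|\operatorname{Im}\theta|\le\frac1{20}$, the function $\gamma(\theta)=\mathbb Ee^{\mathrm i\theta\Delta}$ has no zeros, and uniformly*
$$\log\gamma(\theta)=\sum_{k\ne0}\nu_k(e^{\mathrm ik\theta}-1)+o(\Lambda).$$

*Proof.* Put $W_b=e^{\mathrm i\theta Z_b}-1$. By (7.2), $\mathbb E(|W_b|^j\mid\mathcal F_{x_b})\le Cq$ for $j=1,2,4$, with an absolute constant $C$. Each $W_b$ is $\mathcal F_{x_{b+2}}$-measurable. Separating even and odd indices by Cauchy–Schwarz gives
$$\mathbb E(|W_a\cdots W_b|\mid\mathcal F_{x_a})\le(Cq)^{\max(1,(b-a+1)/2)}.\tag{7.4}$$
Hölder's inequality and (7.3) give $\mathbb E|W_{b-1}W_b|=o(q)$.

Let $\chi_b$ be the carry into $x_b$, with $\chi_b=0$ for $b\ge M$. Let the row vector $\pi_b$ be its law, and let $\Pi_b$ be the transition matrix from $\chi_b$ to $\chi_{b+1}$. The incoming carry affects the outgoing one with probability at most $2^{-\ell}$. So $\Pi_b$ contracts the $L^1$ norm of vectors with sum zero by a factor $2^{-\ell}$.

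Put $\Phi_b=\prod_{0\le j\le b}(1+W_j)$, with $\Phi_{-1}=\Phi_{-2}=1$. Define
$$\mu_b(c)=\mathbb E(\Phi_{b-2}1_{\chi_b=c}),\qquad g_b=\mu_b(0)+\mu_b(1),$$
$$N_{ab}(c,\tilde c)=\mathbb E(W_a\cdots W_b1_{\chi_{b+2}=\tilde c}\mid\chi_a=c).$$
Carry values of probability zero are ignored. We have $\mu_0=\pi_0$, $\mu_1=\pi_1$ and $g_{M+1}=\gamma$. The identity $\Phi_b=\Phi_{b-1}+\sum_{a=0}^b\Phi_{a-2}W_a\cdots W_b$ gives
$$\mu_{b+2}=\mu_{b+1}\Pi_{b+1}+\sum_{a=0}^b\mu_aN_{ab}.\tag{7.5}$$

We claim that $|g_j/g_{j-1}-1|$ and $\|\mu_j/g_j-\pi_j\|_1$ are at most $C_1q$, for an absolute constant $C_1$. Assume this for $j\le b+1$, with $\ell$ so large that $C_1q\le\frac12$. By (7.4), the last sum in (7.5) has norm at most $C_2q|g_{b+1}|$, where $C_2$ does not depend on $C_1$. Hence $|g_{b+2}/g_{b+1}-1|\le C_2q$ and
$$\|\mu_{b+2}/g_{b+2}-\pi_{b+2}\|_1\le2(2^{-\ell}C_1+2C_2)q .$$
The choice $C_1=8C_2$ closes the induction.

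Inserting these bounds into (7.5) gives
$$g_{b+2}/g_{b+1}=1+\mathbb EW_b+\mathbb E(W_{b-1}W_b)+O(q^{3/2})=1+\mathbb EW_b+o(q),$$
where $W_{-1}=0$. Take logarithms and sum over $b$. ∎

### 7.3 The jumps

Let $r=\lfloor\sqrt\ell\rfloor$. For $k\ne0$, let $\mathcal E_i^k$ be the event
$$\xi_i\ne0,\qquad \xi_j=0\ \ (i-r\le j<i),\qquad\xi_i+\dots+\xi_{i+r}=k .$$
The expected number of pairs of indices in a common segment, more than $r$ apart, with $\xi_i\xi_j\ne0$ is $O(\Lambda(2^{-r}+q))=o(\Lambda)$. Also, any set of $O(Mr)$ indices contributes $o(\Lambda)$ to $\sum_i\mathbb P(\xi_i\ne0)$. This applies to the indices within distance $r$ of the ends of segments. Hence
$$\nu_k=\sum_i\mathbb P(\mathcal E_i^k)+o(\Lambda).\tag{7.6}$$

**Lemma 7.** *For large $\ell$ we have $\nu_{-1}\ge c\Lambda$, with an absolute constant $c>0$.*

*Proof.* Let $1\le b<M$ and $\ell/3\le x_b-i\le2\ell/3$. Condition on an occurrence of $w$ in $n$ at $i$. Whatever the carry, one of the positions $x_b-1,x_b$ is active. So $\xi_i=-1$.

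The digits of $m$ in the window form one of two words, depending on $c_i$. These words differ by adding 1 modulo $2^\ell$. So either they agree after their lowest 30 digits, or those digits are $0^{30}$ in one word and $1^{30}$ in the other. Call a shift $s$ with $|s|\le10$ *possible* if $w$, placed at $i+s$, is consistent with one of the two words. In the second alternative, all possible shifts use the same word.

Suppose that two consecutive shifts are possible. Then $w$ and one of the two words are constant, with the same letter, except within 50 places of the ends of the window. This makes both $x_b-1$ and $x_b$ inactive, a contradiction. If $w$ is constant, the same argument shows that no shift is possible.

It follows that an occurrence in $n$ or $m$ at an index in $[i-r,i)$ has conditional probability at most
$$\max\bigl(\tfrac12,\ \tfrac14+\tfrac23\bigr)+2^{-10}<\tfrac{12}{13}.$$
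Here $\frac12$ and $\frac14$ bound $\omega$ for constant and nonconstant $w$ respectively, and $\frac23=\frac12+\frac18+\cdots$ accounts for the possible shifts. Given $\mathcal F_{i+\ell}$, the same bound holds for $(i,i+r]$. Thus $\mathbb P(\mathcal E_i^{-1})\ge2^{-\ell}/169$. Sum over these $i$ and use (7.6). ∎

**Lemma 8.** *For each fixed $k\ge2$, $\nu_k-\nu_{-k}=o(\Lambda)$.*

*Proof.* If $p\to\infty$, this follows from (7.2). Let $p$ be constant.

By the Fine–Wilf theorem [4], a word of length at least $p+s$ with periods $p$ and $s$ has period $\gcd(p,s)$. So the indices in $[i-r,i+r]$ at which $w$ occurs in one number form an arithmetic progression with difference $p$.

For a $p$-periodic binary sequence $y$, put $[y]=\sum_{j=0}^{p-1}y_j2^j\bmod(2^p-1)$. This residue determines $y$, except that both constant sequences have residue 0. Let $w^i$ be the two-sided $p$-periodic sequence in which $w$ occurs at $i$. The $p$ sequences $w^i$ are distinct. We use the following fact.

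(∗) *If $w$ occurs in $n$ at $i$ and in $m$ at $j$, where $|i-j|\le r$, then $t$ is $p$-periodic on the overlap of the two windows, apart from its first $p$ positions. Its residue there is $[w^j]-[w^i]$.*

Indeed, (2.1) shows that the carries are periodic there, and hence so is $t$. The residue is found by summing the digit equations over a period.

*Sorting the indices.* Call $i$ *generic* if $t$ is not $p$-periodic on $[i+2r,i+\ell-2r)$. Call $i$ *periodic* if $t$ agrees with a nonconstant $p$-periodic sequence $\tau$ on $[i-2r,i+\ell+2r)$.

There are $O(M)$ maximal $p$-periodic intervals of $t$ of length at least $\ell/2$. This is because two of them overlap in fewer than $p$ positions, and $t$ is constant on each segment after its first $\ell$ positions. Hence the indices that are neither generic nor periodic consist of flat windows in $O(M)$ runs and $O(Mr)$ further indices. They contribute $o(\Lambda)$ to (7.6), and we discard them.

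Call a periodic index $i$ *$n$-paired* if $[w^i]+[\tau]=[w^j]$ for some $j$. Call it *$m$-paired* if $[w^i]-[\tau]=[w^j]$ for some $j$. Generic indices are not paired. For each $\tau$, equally many classes modulo $p$ are $n$-paired and $m$-paired. So the numbers of $n$-paired and $m$-paired indices differ by $O(M)$.

*Unpaired indices.* Suppose that $i$ is not $n$-paired. By (∗), an occurrence in $n$ at $i$ excludes every occurrence in $m$ within distance $r$. Therefore
$$\mathbb P(\xi_i=-1,\ \mathcal E_i^{-k})=2^{-\ell-(k-1)p}(1-2^{-p})^2,\qquad\mathbb P(\xi_i=-1,\ \mathcal E_i^{k})=0 .$$
If $i$ is not $m$-paired, the same formulas hold with $\xi_i=1$ and with $\mathcal E_i^{k}$, $\mathcal E_i^{-k}$ interchanged. The lemma follows once we show that the paired cases contribute nothing to $\nu_{\pm k}$.

*Paired indices.* Let $i$ be $n$-paired, with partner class $j$, and let $\xi_i=-1$. Then $j\not\equiv i\pmod p$. By (∗), every occurrence in $m$ at an index in $[i,i+r]$ is in the class of $j$. We show that the occurrences in $n$ and $m$ in this range interlace. This gives $|\xi_i+\dots+\xi_{i+r}|\le1$, as required.

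The digit equations are unchanged if we swap $n$ and $m$ and complement the digits of $t$ and the carries. This symmetry also covers $m$-paired indices. So, after relabelling, it is enough to show that occurrences in $n$ at $i$ and $i+p$ force an occurrence in $m$ at $j=i+s$, where $0<s<p$.

Put $n^*=w^i$ and $m^*=w^j$, so that $m^*_y=n^*_{y-s}$. Let $c_y^*$ be the digit of $n^*$ at the last position below $y$ where $n^*$ and $m^*$ differ. These are the carries of an addition that takes $n^*$ to $m^*$. The summand is $p$-periodic with residue $[w^j]-[w^i]$, so it is $\tau$.

On $[i,i+p+\ell)$, the true addition has the same input digits $n^*$ and $\tau$. If $c_j=c_j^*$, then $w$ occurs in $m$ at $j$. Otherwise the two carries differ throughout $[i,j]$. Then $n^*_y+\tau_y=1$ for $i\le y<j$, and hence $m^*_y=1-c_i^*$ for these $y$. Equivalently,
$$n^*_y=1-c_i^*\qquad(i-s\le y<i).$$
Let $z<i$ be the last position with $n_z^*\ne n^*_{z-s}$. Then $n_z^*=n^*_{z+s}=\cdots$ until the index reaches $[i-s,i)$. So $n_z^*=1-c_i^*$. But $c_i^*=n_z^*$ by definition, a contradiction. ∎

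### 7.4 Conclusion

Since $\mathbb EZ_b=0$, we have $\sum_k k\nu_k=0$, and the error term in Lemma 6 has a double zero at $\theta=0$. For real $\theta$, its imaginary part is odd. By Cauchy's estimates, its real part is $o(\Lambda)\theta^2$ and its imaginary part is $o(\Lambda)\theta^3$, uniformly on $[0,\pi]$.

By Lemma 8 and (7.2),
$$\sum_k\nu_k\sin k\theta=\sum_{k\ge2}(\nu_k-\nu_{-k})(\sin k\theta-k\sin\theta)=o(\Lambda)\theta^3 .$$
Together with Lemma 7, this gives absolute constants $c,C>0$ such that on $[0,\pi]$
$$e^{-C\Lambda\theta^2}\le|\gamma(\theta)|\le e^{-c\Lambda\theta^2},\qquad\operatorname{Im}\log\gamma(\theta)=o(\Lambda)\theta^3 .$$
Moreover, $\int_0^\pi\Lambda\theta^2e^{-c\Lambda\theta^2}d\theta=O((1+\Lambda)^{-1/2})$ uniformly in $\Lambda>0$. Fourier inversion now yields
$$\mathbb P(\Delta=0)=\frac1\pi\int_0^\pi\operatorname{Re}\gamma(\theta)\,d\theta\gg(1+\Lambda)^{-1/2},$$
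$$\mathbb P(\Delta>0)-\mathbb P(\Delta<0)=\frac1\pi\int_0^\pi\cot\frac\theta2\,\operatorname{Im}\gamma(\theta)\,d\theta=o\bigl((1+\Lambda)^{-1/2}\bigr).$$
This proves Theorem 2. ∎
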